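# Sharp penalties for quasi-likelihood segmentation of causal time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the penalized quasi-likelihood change-point estimator of Bardet, Kengne and Wintenberger for causal processes with infinite memory. For innovations with $r$ moments and Lipschitz coefficients $O(k^{-\gamma})$, we determine exactly which penalties estimate the number of breaks consistently. We prove the $O_P(1)$ rate and a limit law for the break dates with $2+\varepsilon$ moments, no differentiability, and no decay rate beyond summability. We find the exact rate of the parameter estimators in the range $1<\gamma\le3/2$ left open by those authors. With one derivative, we also treat an unbounded number of breaks with vanishing jumps.

## 1. Previous results and what is new

Bardet, Kengne and Wintenberger [BKW] consider a class containing AR($\infty$), ARCH($\infty$) and TARCH($\infty$) processes. They assume a fixed number of breaks of fixed size, spaced proportionally to $n$, and a known upper bound on that number. Each segment is penalized by $\beta_n$. In the numbering of the arXiv version, they state:

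- **Theorem 3.1:** consistency with $r\ge2$ moments. For geometric Lipschitz coefficients, any $\beta_n\to\infty$ with $\beta_n=o(n)$ is allowed. For coefficients $k^{-\gamma}$ they need $\gamma>\max(1,4/r)$; when $r\ge4$ and $\gamma\le2$, they need $\beta_n\gg n^{2-\gamma}$.
- **Theorem 3.2:** the $O_P(1)$ rate for the break dates, with four moments and two derivatives in the parameter.
- **Theorem 3.3:** a central limit theorem for the parameters when $\beta_n=O(\sqrt n)$ and $\gamma>3/2$. They remark that they obtain no rate for $1<\gamma\le3/2$.

Diop and Kengne [DK] give analogous results for count data. For piecewise stationary parametric models with boundedly many breaks, Davis and Yau [DY] prove consistency of the MDL criterion, and Kirch and Reckrühm [KR] analyse moving sums under a strong invariance principle. Ling [L] obtains a random-walk limit for a single break date; see [NPY] for several breaks and [N+] for locally stationary autoregressions.

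Unboundedly many breaks and vanishing jumps are well understood for shifts in the mean [WYR, VFLR, CK]. For that problem, Kühn [K] and Cho and Kirch [CK] observed that heavy tails call for polynomial penalties.

We keep the estimator of [BKW] and drop the bound on the number of breaks. To our knowledge, the following results are new for this class.

1. **The exact range of penalties** (Theorem 3). Consistency throughout the class holds if and only if
$$\beta_n=o(n),\qquad \liminf \beta_n/n^{2/r}>0,\qquad \beta_n/n^{3-2\gamma}\to\infty .$$
The memory exponent drops from $2-\gamma$ to $3-2\gamma$. The second condition is missing from [BKW, Theorem 3.1], which is therefore false as stated.
2. **Break dates** (Theorem 1(a,b)). The $O_P(1)$ rate holds with $2+\varepsilon$ moments and Hölder continuity in the parameter. We also find the joint limit law, which includes the nonstationary transient after each break.
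3. **Parameters** (Theorems 1(c) and 3). The rate for $1<\gamma\le3/2$ is $n^{1-\gamma}$, and it is attained.
4. **Many small breaks** (Theorem 2). The number of breaks is unrestricted, provided that (jump)$^2\times$(spacing) $\gg\beta_n$.

Sharpness refers to this estimator, not to all procedures. For vanishing jumps, we do not claim the finer localization rates known for mean shifts.

## 2. Setting and results

Let $(\xi_t)$ be i.i.d. with $E\xi_0=0$ and $E\xi_0^2=1$, and let $\mathcal F_t=\sigma(\xi_u:u\le t)$. Let $\Theta\subset\mathbb R^d$ be compact. Intervals are intervals of integers. Given $0=t_0<\dots<t_K=n$ and $\theta_1,\dots,\theta_K\in\Theta$, put
$$T_j=(t_{j-1},t_j],\qquad n_j=|T_j|,\qquad \Delta=\min_j n_j,\qquad \kappa_j=|\theta_{j+1}-\theta_j|>0 .$$
With $\mathbf X_t=(X_{t-1},X_{t-2},\dots)$, the model is
$$X_t=f_{\theta_j}(\mathbf X_t)+M_{\theta_j}(\mathbf X_t)\,\xi_t,\qquad t\in T_j .$$
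On $(-\infty,t_1]$, $X$ is the stationary solution with parameter $\theta_1$. The process is not restarted at the breaks.

We observe $X_1,\dots,X_n$. Define
$$q_t(\theta)=\frac{(X_t-f_\theta(\mathbf X_t))^2}{M_\theta(\mathbf X_t)^2}+2\log M_\theta(\mathbf X_t),$$
and define $\hat q_t$ in the same way from $\hat{\mathbf X}_t=(X_{t-1},\dots,X_1,0,0,\dots)$. The estimator $(\hat K,\hat t,\hat\theta)$ is any minimizer of
$$\sum_{k=1}^{K'}\sum_{t\in I_k}\hat q_t(\vartheta_k)+\beta_nK'$$
over all $K'$, all partitions of $[1,n]$ into intervals $I_1,\dots,I_{K'}$, and all $\vartheta_k\in\Theta$.

Theorems 1 and 2 hold simultaneously for all minimizers. They therefore also hold under a constraint $K'\le K_{\max}$ with $K_{\max}\ge K$.

### Assumptions

As in [BKW] there are two cases: $s=1$ (Lipschitz type), and $s=2$ with $f\equiv0$ (ARCH type). Fix a summable sequence $\alpha_k\ge0$ and put
$$D(x,y)=\sum_k\alpha_k|x_k^s-y_k^s|,\qquad W(x)=\Big(1+\sum_k\alpha_k|x_k|^s\Big)^{1/s},$$
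$$A_t=\sum_{k\ge t}\alpha_k,\qquad R_n=\sum_{t=1}^nA_t^2,\qquad H_{\theta,\theta'}=|f_\theta-f_{\theta'}|+|M_\theta-M_{\theta'}| .$$
Functions of $x$ are defined on $\{W<\infty\}$, and "Lipschitz" refers to $D$. The true parameters lie in a fixed compact set $\Theta_0\subset\Theta$.

**(A1)** $M_\theta\ge m_0>0$ and $\sup_\theta(|f_\theta(0)|+M_\theta(0))<\infty$. The functions $f_\theta$ and $M_\theta^s$ are 1-Lipschitz.

**(A2)** $H_{\theta,\theta'}\le C|\theta-\theta'|^\nu W$ for some $\nu\in(0,1]$.

**(A3)** $E|\xi_0|^r<\infty$, and there are $\rho\in(2,r]$ and $b<1$ with the following property. For $\theta\in\Theta_0$, the Lipschitz inequalities for $f_\theta$ and $M^s_\theta$ hold with coefficients $\alpha'_k(\theta),\alpha''_k(\theta)\le\alpha_k$ in place of $\alpha_k$, and
$$b_k(\theta):=\alpha_k'(\theta)+\|\xi_0\|_\rho^s\,\alpha_k''(\theta)\quad\text{satisfies}\quad\sum_kb_k(\theta)\le b .$$
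If $s=2$ and $\rho<4$, we also require $(\alpha_k)$ to be non-increasing.

Under this contraction condition, each $\theta\in\Theta_0$ has a unique stationary causal solution $X^\theta$ in $L^\rho$, and it is ergodic ([DW]; [BKW, Proposition 2.1]).

**(A4)** If $\theta'\in\Theta_0$ and $\theta\in\Theta\setminus\{\theta'\}$, then $P(H_{\theta,\theta'}(\mathbf X^{\theta'}_0)>0)>0$.

For finite $\Theta_0$ and $r>2$, it suffices to check the contraction at $\rho=2$, because $\|\xi_0\|_\rho\to1$ as $\rho\downarrow2$.

The consistency theorem of [BKW] lists no regularity in $\theta$. On a convex $\Theta$, (A2) follows with $\nu=1/s$ from the first-derivative assumption in their other two theorems.

Two further conditions are used only where stated. Here $\partial$ is the gradient in $\theta$.

**(V)** For $\theta\in\Theta_0$ and $v\ne0$, the variable $(|v\cdot\partial f_\theta|+|v\cdot\partial M_\theta|)(\mathbf X_0^\theta)$ is not a.s. zero.

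**(S)** $\Theta$ is convex, $f_\theta(x)$ and $M_\theta(x)$ are $C^1$ in $\theta$, and (V) holds. Moreover, $\partial f_\theta$ and $\partial (M^s_\theta)$ are uniformly Lipschitz, and $|\partial f_\theta|+|\partial M_\theta|\le CW$.

Under (S) we take $\nu=1$. For an ARCH($\infty$) model $M_\theta^2=c_0(\theta)+\sum_k c_k(\theta)x_k^2$, the last bound in (S) follows from $|\partial c_k|^2\le\alpha_kc_k$ by Cauchy–Schwarz.

Our condition on the penalty is

**(P)** $\liminf\beta_n/n^{2/r}>0$ and $R_n=o(\beta_n)$.

### Results

A *fixed design* is one in which $K$ and the $\theta_j$ are fixed, $\Theta_0=\{\theta_1,\dots,\theta_K\}$, and each $n_j/n$ has a positive limit. This is the setting of [BKW].

Let $X^{(j)}$ be stationary with parameter $\theta_j$ for $t\le0$, and let it follow the recursion with $\theta_{j+1}$ for $t>0$. Computing $q_t$ from $X^{(j)}$, define $\Lambda_j$ on $\mathbb Z$ by
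$$\Lambda_j(0)=0,\qquad \Lambda_j(t)-\Lambda_j(t-1)=q_t(\theta_j)-q_t(\theta_{j+1}).$$

**Theorem 1.** *In a fixed design, assume (A1)–(A4), (P) and $\beta_n=o(n)$.*

*(a) $P(\hat K=K)\to1$, $\hat\theta_j\to\theta_j$ in probability, and $\hat t_j-t_j=O_P(1)$.*

*(b) Suppose each $\Lambda_j$ has a.s. at most one minimizer. Then it has exactly one, and $(\hat t_j-t_j)_{j<K}$ converges in law to $(\arg\min\Lambda_j)_{j<K}$, with independent coordinates.*

*(c) Suppose $\rho\ge4$, (V) holds, and $\theta_j$ is interior to $\Theta$. Suppose that on a ball around $\theta_j$, $f_\theta$ and $M_\theta^s$ are $C^2$ in $\theta$, with first and second derivatives uniformly Lipschitz and uniformly bounded at $x=0$. Then*
$$\hat\theta_j-\theta_j=n_j^{-1/2}\zeta_{n}+O_P\Big(\frac1n\sum_{t\le n}A_t\Big),\qquad \zeta_n\Rightarrow\mathcal N(0,F^{-1}GF^{-1}),$$
*where $F=E\,\partial^2q_0(\theta_j)$ and $G=E\,\partial q_0(\theta_j)\partial q_0(\theta_j)^\top$ are computed from $X^{\theta_j}$.*

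The hypothesis of (b) holds if $\xi_0$ has no atoms and $H_{\theta_j,\theta_{j+1}}>0$ a.s. along $X^{(j)}$. Each increment of $\Lambda_j$ is then, given the past, a nonconstant polynomial in $\xi_t$, so ties have probability zero.

**Theorem 2.** *Let $K$, the $t_j$ and the $\theta_j\in\Theta_0$ depend on $n$. Assume (A1)–(A4), (S), (P), and*
$$\min_{j<K}\frac{\kappa_j^2\min(n_j,n_{j+1})}{\beta_n}\to\infty,\qquad \frac{\Delta}{n^{2/\rho}}\to\infty .$$
*(The second condition is automatic if $\rho=r$.) Then $P(\hat K=K)\to1$, and*
$$\max_{j<K}\frac{|\hat t_j-t_j|}{n^{2/\rho}+\kappa_j^{-2}(n^{2/r}+R_n)}=O_P(1),\qquad \max_{j\le K} n_j|\hat\theta_j-\theta_j|^2=O_P(n^{2/r}+R_n).$$
*Moreover, $\hat t_j-t_j=O_P(1)$ along any sequence $j=j_n$ with $\liminf\kappa_{j}>0$.*

For $r\ge2$ and $\gamma>1$, let $\mathcal C(r,\gamma)$ be the class of all models and fixed designs satisfying (A1)–(A4) with $\alpha_k=Ck^{-\gamma}$ for some $C$. When $r=2$, read $\rho=2$ in (A3).

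**Theorem 3.** *(a) A positive sequence $(\beta_n)$ gives $P(\hat K=K)\to1$ for every member of $\mathcal C(r,\gamma)$ if and only if*
$$\text{(i) }\beta_n=o(n),\qquad\text{(ii) }\liminf\beta_n/n^{2/r}>0,\qquad\text{(iii) }\beta_n/n^{3-2\gamma}\to\infty .$$
*In particular, no such sequence exists for $r=2$. The conditions remain necessary under any constraint $K_{\max}\ge3$.*

*(b) For $1<\gamma\le3/2$, some member of $\mathcal C(r,\gamma)$ satisfies the hypotheses of Theorem 1(c) and has, under (i)–(iii),*
$$\liminf_n P(\hat\theta_1-\theta_1\ge cn^{1-\gamma})\ge1/2\quad\text{for some }c>0.$$

## 3. Preliminaries

Constants $c,C>0$ may change from line to line. They never depend on $n$ or on the configuration of breaks. Put $p=\rho/2>1$ and $W_t=W(\mathbf X_t)$.

By (A1), $|f_\theta|+M_\theta\le CW$, and $M_\theta$ and $W$ are uniformly Lipschitz. Also $W(x)^2\le C(1+\sum_k\alpha_kx_k^2)$.

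Let $t\in T_j$ and $s\le u\le\rho$. Given $\mathcal F_{t-1}$, the $L^{u/s}$ norm of $X_t^s$ is at most $C+\sum_k b_k(\theta_j)|X_{t-k}|^s$. Jensen's inequality gives
$$E[|X_t|^u\mid\mathcal F_{t-1}]\le C+\sum_kb_k(\theta_j)|X_{t-k}|^u. \tag{1}$$
This also holds for $t\le0$ with $j=1$. By stationarity up to $t_1$ and induction afterwards, $\sup_t\|X_t\|_\rho\le C$.

### An exponential inequality

For $a>0$ and $\mu\in\mathbb R$, put
$$\varphi(a,\mu;z)=(az+\mu)^2-z^2-2\log a,\qquad \psi(a,\mu)=\min(1,|a-1|+|\mu|)^2 .$$
The choice of $\lambda$ below is the usual one in Fuk–Nagaev inequalities. What matters here is the uniformity in $(a,\mu)$.

**Lemma 1.** *Let $\sigma=\min(1,r/2-1)$, $\lambda=\sigma\log B/(4B)$ and $\chi=1\{\xi_0^2\le B\}$. For all large $B$, all $\mu$, and all $a$ with $\log a\le\sqrt B$,*
$$E\big[e^{-\lambda\varphi(a,\mu;\xi_0)}\chi\big]\le\exp\big(-\lambda\psi(a,\mu)/4+C\lambda B^{2-r}\big).$$

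*Proof.* Write $\xi=\xi_0$ and $S^2=a^2+\mu^2$. Since $E(1+\xi^2)^2\chi\le CB^{1-\sigma}$, as $B\to\infty$ we have
$$\lambda e^{2\lambda B}E(1+\xi^2)^2\chi\to0,\qquad E(1+\xi^2)(1-\chi)\le CB^{1-r/2}. \tag{2}$$

We have $E(a\xi+\mu)^2=S^2$ and $\|a\xi+\mu\|_r\le CS$. Hölder's inequality then gives $P(|a\xi+\mu|\ge S/2)\ge c$. By (2), $E(e^{\lambda\xi^2}-1)\chi\le2\lambda$. Hence
$$E[e^{-\lambda\varphi}\chi]\le a^{2\lambda}\big(Ee^{-\lambda(a\xi+\mu)^2}+2\lambda\big)\le\exp\Big(\lambda\big[2\log a+2-c\min(S^2,1/\lambda)\big]\Big).$$
The bracket is at most $-1$ if $a<e^{-2}$. It is also at most $-1$ if $S$ exceeds a large constant $S_0$, because $\log a\le\min(\log S,\sqrt B)$ and $\lambda\sqrt B\to0$. Since $\psi\le1$, this settles both cases.

In the remaining compact region, $|\varphi|\le C\sqrt\psi\,(1+\xi^2)$, and $\varphi\ge-2B$ when $\chi=1$. Also $E\varphi\ge(a-1)^2+\mu^2\ge\psi/2$. Using $e^{-x}\le1-x+x^2e^{x_-}$ and (2),
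$$E[e^{-\lambda\varphi}\chi]\le1-\lambda\psi/2+C\lambda\sqrt\psi\,B^{1-r/2}+o(1)\lambda\psi\le1-\lambda\psi/4+C\lambda B^{2-r}.\qquad\square$$

### Sums over windows

Call a nonnegative sequence $(U_t)_{t\le n}$ *$u$-regular* if
$$\Big\|\Big(\sum_{t\in I}U_t-Cm\Big)_+\Big\|_u\le Cm^{1/u}$$
for all $1\le m\le\Delta$ and all intervals $I\subset(-\infty,n]$ with $|I|\le m$.

Regularity is preserved by backward shifts and by domination. By Minkowski's inequality, it is also preserved by summable nonnegative combinations of sequences with common constants. By Markov's inequality, it implies
$$P\Big(\sum_{t\in I}U_t>(C+1)m\Big)\le C^um^{1-u}. \tag{3}$$

**Lemma 2.** *The sequence $(1+\xi_t^2)(1+X_{t-k}^2)$ is $p$-regular, uniformly in $k\ge1$. Hence so is $(1+\xi_t^2)W_t^2$.*

*Proof.* **A martingale bound.** Let $u>1$, and let $U_t\ge0$ be adapted and bounded in $L^u$. If $u>2$, suppose that $E[U_t^2\mid\mathcal F_{t-1}]$ is $(u/2)$-regular. We claim that $Y=\sum_{t\in I}(U_t-E[U_t\mid\mathcal F_{t-1}])$ satisfies
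$$E(Y-m)_+^u\le Cm. \tag{4}$$

For $u\le2$ this follows from the von Bahr–Esseen inequality for martingales.

For $u>2$ we use [B, Theorem 21.1]. It states that if $\Phi$ is continuous and nondecreasing, with $\Phi(0)=0$ and $\Phi(2x)\le c_0\Phi(x)$, then a martingale with increments $y_t$ and predictable variation $\langle Y\rangle$ satisfies
$$E\Phi(|Y|)\le C(c_0)\big[E\Phi(\langle Y\rangle^{1/2})+E\Phi(\max_t|y_t|)\big].$$
Take $\Phi(x)=x^u\min(1,x/m)^u$, for which $c_0=4^u$. Then $(x-m)_+^u\le\Phi(x)\le x^u$. Distinguishing $v\le 2Cm$ from $v>2Cm$ also gives
$$\Phi(\sqrt v)\le C'+C'(v-Cm)_+^{u/2}.$$
The regularity assumption now yields (4).

**Powers of $X$.** We show that $U_t=|X_t|^{\rho/u}$ is $u$-regular for $1<u\le p$, by induction on $\lceil\log_2u\rceil$. If $u>2$, then (1), the bound $b_k\le C\alpha_k$ and the induction hypothesis show that $E[U_t^2\mid\mathcal F_{t-1}]$ is $(u/2)$-regular. So (4) holds in every case.

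Write $S(I)=\sum_{t\in I}U_t$, and regard $(-\infty,t_1]$ as one regime. Fix $k_0$ such that $\sum_{k>k_0}b_k(\theta)\le(1-b)/4$ for all $\theta\in\Theta_0$. Let $I$ lie in regime $j$, and let $I'$ consist of the $k_0$ points preceding it. For $k\le k_0$ we have $S(I-k)\le S(I)+S(I')$. Summing (1) over $I$ therefore gives
$$(1-b)S(I)\le C_1m+(Y-m)_++S(I')+\sum_{k>k_0}b_k(\theta_j)S(I-k).$$

Put $C_2=2C_1/(1-b)$. Let $Q<\infty$ be the supremum of $\|(S(I)-C_2m)_+\|_u$ over intervals of length at most $m$ lying in one regime. Each $I-k$ meets at most two regimes, since $m\le\Delta$. The last display then gives $Q\le Cm^{1/u}+Q/2$. Splitting a general interval into at most two pieces proves regularity.

**Conclusion.** Take $U_t=(1+\xi_t^2)(1+X_{t-k}^2)$. Its conditional mean $2(1+X^2_{t-k})$ is $p$-regular. If $p>2$, its conditional second moment is at most $C(1+X_{t-k}^4)$, which is $(p/2)$-regular. Apply (4). $\square$

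### Forgetting the past

The next lemma is a coupling estimate of the kind used in [DW].

**Lemma 3.** *There are $\varepsilon_L\to0$ with the following property. Suppose $(t-L,t)\subset T_j$. Let $X'$ be the stationary solution with parameter $\theta_j$, driven by $\xi_u$ for $u>t'$ and by independent copies for $u\le t'$, where $-\infty\le t'\le t-L$. Then*
$$\|D(\mathbf X_t,\mathbf X_t')\|_{\rho/s}\le C\varepsilon_L.$$
*If $t'=t-L$, then also*
$$E[D(\mathbf X_t,\mathbf X'_t)\mid\mathcal F_{t-L}]\le C\sum_{i\ge0}w_i(1+X^2_{t-L-i}),$$
*where the $w_i\ge0$ depend only on $(L,\theta_j)$ and $\sum_iw_i\le\varepsilon_L$.*

*Proof.* Let $y_u$ be either the $L^{\rho/s}$ norm of $|X_u^s-(X_u')^s|$ or its conditional expectation given $\mathcal F_{t-L}$. Then $y_u\le\sum_kb_k(\theta_j)y_{u-k}$ for $t-L<u<t$.

Iterating gives $\sum_k\alpha_ky_{t-k}\le\sum_iw_iy_{t-L-i}$. Here $w_i$ is a sum of products $\alpha_{k_0}b_{k_1}\cdots b_{k_l}$ over distinct tuples with $k_0+\dots+k_l=L+i$. Some entry of each tuple is at least $L/(l+1)$, so
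$$\sum_iw_i\le\varepsilon_L:=\sum_{l\ge0}\min\big(A_1b^l,\ C(l+1)A_{\lceil L/(l+1)\rceil}\big).$$
This tends to zero by dominated convergence. To finish, use the moment bounds and, when $t'=t-L$, the independence of $X'$ from $\mathcal F_{t-L}$. $\square$

### Uniform identifiability

**Lemma 4.** *Let $\theta\in\Theta$, $\theta'\in\Theta_0$ and $\delta=|\theta-\theta'|$. Consider either of the following families:*

- *$g=(H_{\theta,\theta'}/W)^2$ with $\delta\ge\eta/2$, for a fixed $\eta>0$;*
- *under (S), $g=(H_{\theta,\theta'}/(\delta W))^2$ with $\delta>0$.*

*Each family is uniformly bounded and uniformly Lipschitz, and satisfies $Eg(\mathbf X_0^{\theta'})\ge c>0$.*

*Proof.* If $h$ is Lipschitz and $|h|\le CW$, then $h/W$ is bounded and Lipschitz. This handles $H/W$, $\partial f/W$ and, when $s=1$, $\partial M/W$.

When $s=2$, write $\partial M/W=\partial(M^2)/(2MW)$. This is bounded by (S). It is Lipschitz because $(MW)(x)/(MW)(y)=1+O(D(x,y))$ when $D(x,y)\le1$. Integrating the gradients along the segment from $\theta'$ to $\theta$ handles $H/(\delta W)$.

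For $\theta',\theta''\in\Theta_0$, (A2) and (A3) give
$$(1-b)E|(X_0^{\theta'})^s-(X_0^{\theta''})^s|\le C|\theta'-\theta''|^\nu.$$
So the stationary solution is continuous in its parameter with respect to $E\,D$.

Suppose $Eg(\mathbf X_0^{\theta'})\to0$ along a sequence of pairs. Pass to a subsequence on which $\theta$, $\theta'$ and $(\theta-\theta')/\delta$ converge. Bounded convergence contradicts (A4) if $\lim\delta>0$, and contradicts (V) if $\lim\delta=0$. $\square$

### The unobserved past

Put
$$z_t=\sum_{k\ge t}\alpha_k|X_{t-k}|^s,\qquad \tau_t=\sup_\theta\big(|f_\theta(\mathbf X_t)-f_\theta(\hat{\mathbf X}_t)|+|M_\theta(\mathbf X_t)-M_\theta(\hat{\mathbf X}_t)|\big),$$
and $\Gamma(J)=\sum_{t\in J}(1+\xi_t^2)\tau_t^2$. Then
$$\tau_t\le Cz_t,\qquad\tau_t^2\le C\sum_{k\ge t}\alpha_kX_{t-k}^2,\qquad\Gamma([1,n])=O_P(R_n). \tag{5}$$

The first bound follows from (A1). The second uses Cauchy–Schwarz if $s=1$, and $|\sqrt x-\sqrt y|^2\le|x-y|$ if $s=2$.

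For the third, $z_t$ is $\mathcal F_0$-measurable, so it suffices to show $\sum_{t\le n}z_t^2=O_P(R_n)$. If $\rho\ge2s$, then $\|z_t\|_2\le CA_t$. Otherwise $s=2$ and $(\alpha_k)$ is non-increasing. Abel summation then gives $z_t\le A_t\sup_l l^{-1}\sum_{0\le i<l}X_{-i}^2$, and the supremum is $O_P(1)$ by the maximal ergodic inequality.

## 4. A two-sided bound for the contrast

For $t\in T_j$, write $f_t=f_{\theta_j}(\mathbf X_t)$ and $M_t=M_{\theta_j}(\mathbf X_t)$. Define
$$\ell(I,\theta)=\sum_{t\in I}\big(\hat q_t(\theta)-\xi_t^2-2\log M_t\big).$$
Using $\ell$ in place of $\sum\hat q_t$ does not change the minimizers.

**Proposition 5.** *Assume (A1)–(A4). Let $\omega(\delta)=1\{\delta\ge\eta\}$ for a fixed $\eta>0$ or, under (S), let $\omega(\delta)=\delta^2$. There are constants $c,C,N_0$ with the following property.*

*Let $J\subset[1,n]$ be an interval of length $m$, let $B\ge m^{1/r}$, and let $N$ be an integer with $N_0\le N\le\min(m,\Delta)$. Put*
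$$Z=C\big(B+mB^{2-r}+\Gamma(J)\big).$$
*Outside an event of probability at most*
$$C\big(m^{-1}+mP(\xi_0^2>B)+mN^{-p}+m^Ce^{-cN}\big), \tag{6}$$
*the following holds for all $j$, all intervals $I\subset J\cap T_j$ and all $\theta\in\Theta$, with $\delta=|\theta-\theta_j|$:*
$$c\,\omega(\delta)(|I|-2N)_+-Z\ \le\ \ell(I,\theta)\ \le\ C\delta^{2\nu}(|I|+N)+Z. \tag{7}$$

*Proof.* **Reduction to a net.** Discard the event that $\xi_t^2>B$ or $W_t+|X_t|>m^2$ for some $t\in J$. Its probability is at most $mP(\xi_0^2>B)+C/m$.

On the remaining event, (A2) gives $|\hat q_t(\theta)-\hat q_t(\theta')|\le Cm^6|\theta-\theta'|^\nu$. So it suffices to prove (7), with $\eta/2$ in place of $\eta$, on an $m^{-8/\nu}$-net of $\Theta$. The net can be chosen with at most $m^C$ points.

**Martingale part.** Define the predictable variables
$$a_t=\frac{M_t}{M_\theta(\hat{\mathbf X}_t)},\qquad\mu_t=\frac{f_t-f_\theta(\hat{\mathbf X}_t)}{M_\theta(\hat{\mathbf X}_t)},\qquad e_t=M_\theta(\hat{\mathbf X}_t)\big(|a_t-1|+|\mu_t|\big).$$
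Then
$$\ell(I,\theta)=\sum_{t\in I}\varphi(a_t,\mu_t;\xi_t),\qquad |e_t-H_{\theta,\theta_j}(\mathbf X_t)|\le\tau_t.$$
On our event $a_t\le Cm^2$, so $\log a_t\le\sqrt B$ if $N_0$ is large.

By Lemma 1 and successive conditioning, the product
$$\prod_{t\in I}\exp\Big(\lambda\big[\psi(a_t,\mu_t)/4-\varphi(a_t,\mu_t;\xi_t)-CB^{2-r}\big]\Big)\,1\{\xi_t^2\le B,\ \log a_t\le\sqrt B\}$$
has expectation at most one. Also $e^{-\lambda C_1B}\le m^{-C_1\sigma/(4r)}$. Take $C_1$ large, and apply Markov's inequality and a union bound. Outside probability $1/m$, all intervals and all net points satisfy
$$\sum_{t\in I}\varphi(a_t,\mu_t;\xi_t)\ge\frac14\sum_{t\in I}\psi(a_t,\mu_t)-C(B+mB^{2-r}). \tag{8}$$

**Blocks.** Cut each $J\cap T_j$ into blocks of length $N$ and at most one shorter block. There are at most $4m/N$ blocks in total. An interval $I\subset J\cap T_j$ contains at least $|I|/N-2$ full blocks and meets at most $|I|/N+2$ blocks.

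**Lower bound.** Both $e_t$ and $M_\theta(\hat{\mathbf X}_t)$ are at most $CW_t$. Hence
$$\psi(a_t,\mu_t)\ge c\big(H_{\theta,\theta_j}(\mathbf X_t)/W_t\big)^2-C\tau_t^2.$$
By (8), it remains to show that $\sum g(\mathbf X_t)\ge cN$ on every full block in $T_j$. Here $g$ is the function of Lemma 4 with $\theta'=\theta_j$.

Let $c_*$ be the lower bound in Lemma 4. For all but the first $L$ points of the block, Lemma 3 gives
$$E[g(\mathbf X_t)\mid\mathcal F_{t-L}]\ge c_*-C\sum_iw_i(1+X_{t-L-i}^2).$$
By Lemma 2 and (3), the subtracted terms add up over the block to at most $C\varepsilon_LN$, outside an event of probability $CN^{1-p}$. This event does not depend on $g$, and $C$ does not depend on $L$.

Fix $L$ with $C\varepsilon_L\le c_*/4$, and take $N_0\ge4L$. The conditional expectations then add up to at least $c_*N/2$.

On each residue class modulo $L$, the variables $g(\mathbf X_t)-E[g(\mathbf X_t)\mid\mathcal F_{t-L}]$ are bounded martingale differences. By Azuma's inequality, their total over the block is below $-c_*N/4$ with probability at most $Ce^{-cN}$. Sum the first exceptional probability over blocks, and the second over blocks and net points. This proves the lower bound.

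**Upper bound.** We apply Lemma 1 to a reflected pair. If $|a_t-1|+|\mu_t|\le1/4$, put
$$a_t'=(2-a_t^2)^{1/2},\qquad \mu'_t=-a_t\mu_t/a_t'.$$
The terms containing $\xi_t$ cancel:
$$\varphi(a_t,\mu_t;\xi_t)+\varphi(a_t',\mu_t';\xi_t)=\mu_t^2+\mu_t'^2-\log\big(1-(a_t^2-1)^2\big)\le Ce_t^2 .$$

Otherwise put $(a_t',\mu_t')=(1,0)$. In this case $e_t\ge m_0/4$, while $|a_t-1|+|\mu_t|$ and $|\log a_t|$ are at most $e_t/m_0$. So in both cases
$$\varphi(a_t,\mu_t;\xi_t)\le C(1+\xi_t^2)e_t^2-\varphi(a'_t,\mu'_t;\xi_t).$$

The pair $(a_t',\mu_t')$ is predictable, so (8) holds for it as well, outside probability $1/m$. Since $e_t\le C\delta^\nu W_t+\tau_t$, we obtain
$$\ell(I,\theta)\le C\delta^{2\nu}\sum_{t\in I}(1+\xi_t^2)W_t^2+Z.$$
By Lemma 2 and (3), the sum of $(1+\xi_t^2)W_t^2$ over every block is at most $CN$, outside probability $CmN^{-p}$. $\square$

## 5. Proofs of Theorem 1(a) and Theorem 2

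We compare a minimizer with local modifications of itself, a method used for mean shifts in [WYR]. All assertions below hold with probability tending to one.

For each $\varepsilon>0$ we have $nP(\xi_0^2>\varepsilon n^{2/r})\to0$. So we can choose $B=o(n^{2/r})$ with $B\ge n^{2/r}/\log n$ and $nP(\xi_0^2>B)\to0$. Because $r>2$, we also have $nB^{2-r}=o(n^{2/r})$.

Choose any $N$ with $n^{2/\rho}\ll N\ll\Delta$, and apply Proposition 5 with $J=[1,n]$. The probability (6) tends to zero. By (5) and (P),
$$Z=o(n^{2/r})+O_P(R_n)=o_P(\beta_n). \tag{9}$$

**Step 1: each regime has a main segment.** A *cell* is a nonempty intersection of a fitted segment with some $T_j$.

Two consecutive fitted segments cannot both lie in $T_j$. Indeed, by (7), merging them and using the parameter $\theta_j$ would change the criterion by at most $3Z-\beta_n<0$. So $T_j$ contains at most three cells.

Let $S_j$ be the fitted segment containing a largest cell of $T_j$. Let $\vartheta_j$ be its parameter, and put $\delta_j=|\vartheta_j-\theta_j|$. Cutting out that cell and giving it the parameter $\theta_j$ adds at most two segments. Optimality and (7) give
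$$c\,\omega(\delta_j)(n_j/3-2N)\le2\beta_n+2Z,\qquad\text{so}\qquad\omega(\delta_j)\le C\beta_n/n_j. \tag{10}$$

In Theorem 1, this holds for every $\eta>0$, so $\delta_j\to0$ in probability. From now on we fix $\eta=\frac12\min_j\kappa_j$ there (any $\eta$ if $K=1$). In Theorem 2 we use $\omega(\delta)=\delta^2$ and $\nu=1$. In both settings, uniformly in $j$,
$$\delta_j+\delta_{j+1}=o_P(\kappa_j),\qquad\delta_j^{2\nu}+\delta_{j+1}^{2\nu}=o_P(\kappa_j^2),\qquad\omega(\kappa_j/2)\ge c\kappa_j^2 .$$
Thus $\vartheta_j\ne\vartheta_{j+1}$. The segments $S_1,\dots,S_K$ are therefore distinct and ordered from left to right, and $\hat K\ge K$.

For every interval $O\subset T_j$, (7) now gives
$$\ell(O,\vartheta_j)-\ell(O,\vartheta_{j+1})\le C\delta_j^{2\nu}N+2Z-c\kappa_j^2(|O|-2N)_+. \tag{11}$$
The symmetric inequality holds for $O\subset T_{j+1}$.

**Step 2: there are no other segments.** In Theorem 1 there are at most $3K$ cells. Comparison with the true segmentation gives $\beta_n(\hat K-K)\le4KZ$, so $\hat K=K$.

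In Theorem 2, $K$ may be unbounded, and we argue locally. Suppose an extra segment lies between $S_j$ and $S_{j+1}$, where $0\le j\le K$. Here $j=0$ means before $S_1$, and $j=K$ means after $S_K$. Put $T_0=T_{K+1}=\varnothing$.

Build a competitor that uses the true segments and parameters on $T_j\cup T_{j+1}$. If $j\ge2$, let $a=\min(t_{j-1},\max S_{j-1})$ and keep the fitted segmentation on $[1,a]$. If the gap $O=(a,t_{j-1}]\subset T_{j-1}$ is nonempty, treat it as follows.

- If some fitted segment lies between $S_{j-1}$ and $S_j$, make $O$ one segment with parameter $\theta_{j-1}$.
- Otherwise $O\subset S_j$. Attach $O$ to $S_{j-1}$, with parameter $\vartheta_{j-1}$.

In either case, the competitor has no more segments to the left of $T_j$ than the minimizer has to the left of $S_j$. If $j+2\le K$, proceed symmetrically on the right. The competitor then has at least one segment fewer than the minimizer.

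At most four regimes are affected. Where true parameters were inserted, (7) shows that the contrast increases by at most $4Z+12Z$. By (10) and (11), each of the at most two attached gaps adds at most $C\beta_nN/\Delta+2Z$.

The total increase is $o_P(\beta_n)$, uniformly in $j$, while the penalty falls by at least $\beta_n$. This contradicts optimality. Hence $\hat K=K$ and $\hat\theta_j=\vartheta_j$.

**Step 3: simultaneous rates.** Suppose $\hat t_j<t_j$; the other case is symmetric. Then $O=(\hat t_j,t_j]\subset T_j\cap S_{j+1}$. Moving the break to $t_j$ cannot lower the contrast, so
$$\ell(O,\vartheta_{j+1})\le\ell(O,\vartheta_j). \tag{12}$$
Together with (11), this gives, for all $j$,
$$|\hat t_j-t_j|\le C(N+Z/\kappa_j^2). \tag{13}$$
Since $N/n^{2/\rho}$ may diverge arbitrarily slowly, (9) and (13) prove the first bound in Theorem 2.

For the second, let $h_n\to\infty$ and put $\beta_n'=\min(\beta_n,h_n(n^{2/r}+R_n))$. This penalty also satisfies the hypotheses. Both penalties select $K$ segments, so they have the same minimizers. Apply (10) with $\beta'_n$, and use that $h_n$ is arbitrary.

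**Step 4: tightness.** Suppose $\kappa_j\ge\kappa>0$. Our hypotheses then imply $\beta_n=o(\Delta)$, so (13) gives $|\hat t_j-t_j|=o_P(\Delta)$.

Fix $u\in(2/\rho,1)$ and a large power of two $m_1$. For each power of two $m\in[m_1,\Delta/2]$, apply Proposition 5 with
$$J=(t_j-m,t_j+m],\qquad B=N=\lceil m^u\rceil,\qquad\omega(\delta)=1\{\delta\ge\kappa/2\}.$$
The probability (6) is at most $Cm^{-c}$.

By (5), Lemma 2 and (3), we have $\Gamma(J)\le CA_{\lceil\Delta/2\rceil}m$ outside probability $Cm^{1-p}$. Summed over $m$, all the exceptional probabilities total at most $Cm_1^{-c}$.

Outside these events, if $m/2<|\hat t_j-t_j|\le m$, then (7) and (12) give
$$c\big(m/2-2\lceil m^u\rceil\big)\le C\big(\delta_j^{2\nu}+\delta_{j+1}^{2\nu}+A_{\lceil\Delta/2\rceil}\big)m+Cm^u+Cm^{1-u(r-2)} .$$
The coefficient of $m$ on the right tends to zero in probability. So for large $m_1$ and $n$, the inequality fails for every $m\ge m_1$. Hence
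$$\limsup_nP(|\hat t_j-t_j|>m_1)\le Cm_1^{-c}.$$
This completes the proofs of Theorem 1(a) and Theorem 2. $\square$

## 6. Limit laws

### Proof of Theorem 1(b)

Define $\hat\Lambda_j$ by $\hat\Lambda_j(0)=0$ and, for $|m|<\Delta/2$,
$$\hat\Lambda_j(m)-\hat\Lambda_j(m-1)=\hat q_{t_j+m}(\hat\theta_j)-\hat q_{t_j+m}(\hat\theta_{j+1}).$$
Extend it arbitrarily to $\mathbb Z$. For each fixed $m$, optimality gives $\hat\Lambda_j(\hat t_j-t_j)\le\hat\Lambda_j(m)$ with probability tending to one.

For each $j$, construct a copy $X'$ of $X^{(j)}$ with its break at $t_j$. Drive it by $\xi_t$ for $t>t_j-\lfloor\Delta/2\rfloor$, and by its own independent innovations before that time. For large $n$, the restrictions of these $K-1$ copies to times $t\le t_j+m$ are independent.

Lemma 3 gives $E\,D(\mathbf X_{t_j+m},\mathbf X'_{t_j+m})\to0$ for each fixed $m\le1$. This extends to every fixed $m$ by induction, using $E|X_t^s-(X_t')^s|\le CE\,D(\mathbf X_t,\mathbf X_t')$ and dominated convergence in the series defining $D$.

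Together with (A2), (5) and part (a), this shows that $(\hat\Lambda_j)_j$ converges in finite-dimensional distributions to independent copies of the $\Lambda_j$.

By part (a), $(\hat t_j-t_j,\hat\Lambda_j)_j$ is tight in $(\mathbb Z\times\mathbb R^{\mathbb Z})^{K-1}$. Let $(m_j,\Lambda_j)_j$ be a subsequential limit. Each set $\{\Lambda_j(m_j)\le\Lambda_j(m)\}$ is closed, so it has probability one by the portmanteau theorem. Thus $m_j$ minimizes $\Lambda_j$, and uniqueness identifies the limit. $\square$

### Proof of Theorem 1(c)

**Envelopes.** On a small closed ball $U$ around $\theta_j$,
$$|\partial f|+|\partial M|+|\partial^2f|\le CW,\qquad|\partial^2M|\le CW^2.$$
This is immediate for $s=1$.

For $s=2$ we use Glaeser's argument. Put $h=M^2$. Positivity of $h$ and Taylor's formula give $0\le h-u|\partial h|+Cu^2W^2$ for $0<u\le u_0$. Taking $u=cM/W$ gives $|\partial M|\le CW$. The bound on $\partial^2M$ follows from $M\partial^2M=\partial^2h/2-\partial M\partial M^\top$.

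Consequently $\sup_U|\partial^2\hat q_t|\le C(1+\xi_t^2)W_t^4$, and the same bound holds for $\partial\hat q_t$. This envelope is bounded in $L^1$. By part (a), sums of these derivatives over the fitted segment $S_j$ and over $T_j$ differ by $O_P(1)$.

**Hessian.** Let $X'=X^{\theta_j}$ be driven by the same innovations as $X$, and let $q_t'$ be its contrast. By Lemma 3, $\|D(\mathbf X_t,\mathbf X_t')\|_{4/s}\to0$ as $t-t_{j-1}\to\infty$ within $T_j$.

Along such $t$, the envelope is therefore uniformly integrable. Moreover $\sup_U|\partial^2\hat q_t-\partial^2q_t'|\to0$ in probability, and hence in $L^1$. Cesàro averaging and the uniform ergodic theorem give
$$\sup_{\theta\in U}\Big|n_j^{-1}\sum_{t\in S_j}\partial^2\hat q_t(\theta)-E\,\partial^2q_0'(\theta)\Big|\to0\quad\text{in probability}.$$
The limit is continuous in $\theta$. At $\theta_j$ it equals
$$F=E\big[(2\,\partial f\partial f^\top+4\,\partial M\partial M^\top)/M^2\big],$$
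which is positive definite by (V).

**Score.** With $\epsilon=(X_t-f)/M$,
$$\partial q_t=-2\epsilon\,\partial f/M+2(1-\epsilon^2)\,\partial M/M.$$
For $t\in T_j$ and $\theta=\theta_j$ we have $\epsilon=\xi_t$. Replacing $\mathbf X_t$ by $\hat{\mathbf X}_t$ has the following effect.

- If $s=1$, then $\epsilon$ changes by at most $C(1+|\xi_t|)z_t$, where $z_t\le W_t$. The ratios $\partial f/M$ and $\partial M/M$ change by at most $Cz_tW_t$.
- If $s=2$, then $f=0$ and $\epsilon^2$ changes by at most $C\xi_t^2z_t$. The ratio $\partial M/M=\partial h/(2h)$ changes by at most $Cz_tW_t^2$.

In both cases,
$$E|\partial\hat q_t(\theta_j)-\partial q_t(\theta_j)|\le CE[W_t^2z_t]\le CA_t .$$

The variables $\partial q_t(\theta_j)-\partial q_t'(\theta_j)$, $t\in T_j$, are martingale differences bounded in $L^2$. By uniform integrability, they tend to zero in $L^2$ as $t-t_{j-1}\to\infty$. Hence
$$\sum_{t\in S_j}\partial\hat q_t(\theta_j)=\sum_{t\in T_j}\partial q_t'(\theta_j)+o_P(\sqrt n)+O_P\Big(\sum_{t\le n}A_t\Big).$$
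By the central limit theorem for stationary ergodic martingale differences, $n_j^{-1/2}\sum_{T_j}\partial q_t'(\theta_j)\Rightarrow\mathcal N(0,G)$. Expanding the equation $\sum_{S_j}\partial\hat q_t(\hat\theta_j)=0$ around $\theta_j$ finishes the proof. $\square$

## 7. Proof of Theorem 3

**Sufficiency.** For $\alpha_k=Ck^{-\gamma}$, the quantity $R_n$ is $O(n^{3-2\gamma})$ if $\gamma<3/2$, and $O(\log n)$ otherwise. So (ii) and (iii) imply (P), and Theorem 1 applies when $r>2$. When $r=2$, conditions (i) and (ii) are incompatible.

**Necessity of (i).** Suppose $\beta_n\ge\varepsilon n$ along a subsequence. Take $f_\theta=\theta$, $M=1$, $\Theta=[0,u]$, Gaussian innovations, and one break from $0$ to $u$.

Compared with a single segment with parameter $0$, any segmentation lowers the contrast by at most
$$2u\sum_t|X_t|\le2u(u+1+o_P(1))n.$$
For small $u$ this is below $\beta_n$. Thus $P(\hat K=1)\to1$ along the subsequence, although $K=2$.

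**Necessity of (ii).** Suppose $\beta_n=o(n^{2/r})$ along a subsequence $n(i)$. Put $x_i=12\beta_{n(i)}+12$ and $p_i=i/n(i)$. After thinning the subsequence, we may assume $\sum_ip_ix_i^{r/2}\le1/2$.

Let $\xi_0$ be symmetric, with $\xi_0^2$ distributed as
$$\sum_ip_i\delta_{x_i}+\Big(1-\sum_ip_i\Big)\delta_v,$$
where $v>0$ is chosen so that $E\xi_0^2=1$. Then $E|\xi_0|^r<\infty$. Take $f=0$, $M_\theta^2=\theta$, $\Theta=[1/2,2]$, $K=1$ and $\theta_1=1$.

With probability at least $1-e^{-i}$, some $t\le n(i)$ has $X_t^2=x_i$. The one-segment estimate tends to $1$, so it is at most $3/2$ with probability tending to one. Giving the point $t$ its own segment, with parameter $2$, then lowers the contrast by at least
$$x_i/6-\log4>2\beta_{n(i)},$$
and adds at most two segments. Hence $P(\hat K=1)\to0$ along $n(i)$.

This model has no memory, so it satisfies the hypotheses of [BKW, Theorem 3.1] whenever $\beta_n\to\infty$ and $\beta_n=o(n)$. It is therefore a counterexample to that statement. The same argument shows that every penalty $O(\log n)$ fails for standardized Student innovations, since then $\max_{t\le n}\xi_t^2/\log n\to\infty$ in probability.

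**Necessity of (iii).** For $\gamma\ge3/2$, (iii) follows from (ii). For $1<\gamma\le3/2$, take Gaussian innovations, $K=1$, and
$$X_t=\theta+\sum_k\pi_kX_{t-k}+\xi_t,\qquad\pi_k=ck^{-\gamma},\qquad\sum_k\pi_k=\tfrac12 .$$
The $\pi_k$ are known, the true parameter is $\theta_1>0$, and $\Theta=[\theta_1-1,\theta_1+1]$. Then $\hat q_t(\theta)=(y_t-\theta)^2$, where
$$y_t=\theta_1+\xi_t+\sum_{k\ge t}\pi_kX_{t-k}.$$
The sequence $(y_t)$ is Gaussian. Since $EX_0=2\theta_1$,
$$Ey_t-\theta_1=2\theta_1\sum_{k\ge t}\pi_k\sim c'\theta_1t^{1-\gamma}.$$

Let $\bar y_1$ and $\bar y_2$ be the averages over the two halves of the sample. Both tend to $\theta_1$ in probability. Also $E(\bar y_1-\bar y_2)\sim c_\gamma\theta_1n^{1-\gamma}$, where $c_\gamma>0$ depends only on $\gamma$.

A Gaussian variable is at least its mean with probability at least $1/2$. So, with probability at least $1/2-o(1)$, splitting the sample in the middle lowers the contrast by at least
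$$\frac{\lfloor n/2\rfloor\lceil n/2\rceil}{n}(\bar y_1-\bar y_2)^2\ge\frac{c_\gamma^2\theta_1^2}{8}\,n^{3-2\gamma}.$$
If $\beta_n/n^{3-2\gamma}$ is bounded along a subsequence, a large $\theta_1$ makes this exceed $\beta_n$. Then $\hat K$ is inconsistent.

**Part (b).** The last model satisfies the hypotheses of Theorem 1(c). Under (i)–(iii), with probability tending to one, $\hat K=1$ and $\hat\theta_1=n^{-1}\sum_ty_t$. This average is Gaussian, and its mean exceeds $\theta_1$ by at least $cn^{1-\gamma}$. $\square$
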